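# The PBW theorem for quantum hom-spaces at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voronov determined when the algebra of functions on morphisms between two quantum superspaces of Sudbery type has the classical dimension. We prove that his criterion holds for arbitrary Yang–Baxter quantum superspaces of classical size, including those whose quantum constants are roots of unity. At roots of unity this was known only under Skryabin's "1-dimensional source condition". We show that this condition holds for every complex Hecke symmetry whose parameter is not a primitive fourth or sixth root of unity. Both exceptions occur, and for them we give an exact criterion.

## 1. Introduction

The ground field is $\mathbb C$. We write $h_A(t)$ for the Hilbert series of a graded algebra $A$.

### 1.1. Setting

Following [V], a *quantum superspace* $\alpha$ is a finite-dimensional superspace $V\ne0$ with a decomposition $V\otimes V=I_\alpha\oplus J_\alpha$ into graded subspaces. Put
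$$\mathbb S_\alpha=T(V)/(I_\alpha),\qquad \Lambda_\alpha=T(V)/(J_\alpha).$$
We say that $\alpha$ has *classical size* if these algebras have the Hilbert series of the symmetric and exterior superalgebras of $V$.

Let $\beta$ be a second quantum superspace, on $W$. Voronov's algebra $M_{\alpha\beta}$ has generators $t_A^K$ and relations
$$\sum(-1)^{\tilde B(\tilde A+\tilde K)}g^{AB}f_{KL}\,t_A^Kt_B^L=0,\qquad (g,f)\in (I_\alpha^\perp\times I_\beta)\cup (J_\alpha^\perp\times J_\beta).$$
Tildes denote parities, and annihilators refer to the pairing without signs. The algebra has *classical dimension* if its Hilbert series is that of the free supercommutative algebra on the $t_A^K$.

Let $\Pi$ be the projector onto $I_\alpha$ along $J_\alpha$. A subscript $i$ on such an operator means that it acts on tensor factors $i,i+1$. Call $\alpha$ *Yang–Baxter with constant* $c\neq0,-1$ if $R=c-(1+c)\Pi$ satisfies $R_1R_2R_1=R_2R_1R_2$. Expanding gives the equivalent condition
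$$\Pi_1\Pi_2\Pi_1-\Pi_2\Pi_1\Pi_2=\tau(\Pi_1-\Pi_2),\qquad \tau=c/(1+c)^2, \tag{1}$$
which is unchanged by $c\mapsto c^{-1}$.

A *Hecke symmetry* with parameter $q\ne0$ is a solution $R\in\operatorname{End}(V\otimes V)$ of the braid equation with $(R-q)(R+1)=0$. It makes $V^{\otimes n}$ a module over the Hecke algebra $H_n=H_n(q)$. It also defines algebras
$$\mathbb S=T(V)/(\operatorname{im}(R-q)),\qquad \Lambda=T(V)/(\ker(R-q)).$$

### 1.2. Known results

Voronov's main theorem [V, Theorem 3.2] concerns spaces of *Sudbery type*. For these, $I$ and $J$ are spanned by binomials $x^Ax^B-q^{AB}x^Bx^A$ and $x^Ax^B+p^{AB}x^Bx^A$. In dimensions at least 2 the theorem says that $M_{\alpha\beta}$ has classical dimension if and only if $\alpha$ and $\beta$ are Yang–Baxter with $c_\alpha=c_\beta^{\pm1}$. For $\alpha=\beta$, dimensions and the Yang–Baxter equation were studied for more general relations by Sudbery [Su] and Phùng Hô Hai [H1].

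For two Hecke symmetries with the same parameter, Hai [H2] studied the quantum hom-space algebra $A(R',R)$. Its components are dual to the spaces of $H_n$-maps between the tensor powers. He proved Koszulness and found the Hilbert series when all $H_n$ are semisimple, building on work of Gurevich [G].

The best results I know at roots of unity are Skryabin's. A Hecke symmetry satisfies the *1-dimensional source condition* (SC) if every indecomposable summand of every $V^{\otimes n}$ is a summand of a module induced from a one-dimensional module of a parabolic subalgebra.

**Theorem S** ([S1, Theorems 3.1 and 6.2], [S2, Theorem 3.8 and §5]). *If $R$ satisfies (SC), then $\mathbb S$ and $\Lambda$ are Koszul, $h_{\mathbb S}(t)h_\Lambda(-t)=1$, and*
$$h_{\mathbb S}(t)=\prod_j(1+b_jt)\Big/\prod_i(1-a_it)\quad\text{with finitely many real } a_i,b_j>0. \tag{2}$$
*Let $R'$ also satisfy (SC), with the same parameter $q\neq-1$. Then $A(R',R)$ is Koszul with Hilbert series $h_{\mathbb S}\star h_{\mathbb S'}$, where*
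$$\exp\Big(\sum u_k\frac{t^k}k\Big)\star\exp\Big(\sum v_k\frac{t^k}k\Big)=\exp\Big(\sum u_kv_k\frac{t^k}k\Big).$$

Skryabin gave an example with $q^2=-1$ in which (SC) fails. He asked whether (SC) holds for every closed (skew-invertible) Hecke symmetry [S1, Introduction].

### 1.3. New results

**Theorem A.** *Let $R$ be a Hecke symmetry with parameter $q$.*

1. *If $q$ is not a primitive fourth or sixth root of unity, then $R$ satisfies (SC).*
2. *If $q$ is a primitive fourth or sixth root of unity, then $R$ satisfies (SC) if and only if $h_{\mathbb S}$ has the form (2).*
3. *For each of these exceptional $q$, there is a Hecke symmetry for which $\Lambda$ is not Koszul and (SC) fails.*

Thus, over $\mathbb C$, Skryabin's question has a positive answer for every $q$ apart from at most four values, and closedness is not needed. For Voronov's algebras we obtain the following two theorems.

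**Theorem B.** *Let $\alpha,\beta$ be Yang–Baxter quantum superspaces. Suppose that each of them either has classical size or has a constant that is not a primitive fourth or sixth root of unity.*

1. *If $c_\alpha=c_\beta^{\pm1}$, then $M_{\alpha\beta}$ is Koszul with Hilbert series $h_{\mathbb S_\alpha}\star h_{\mathbb S_\beta}$.*
2. *Otherwise, for all $n\ge2$,*
$$\dim (M_{\alpha\beta})_n=\dim\mathbb S_{\alpha,n}\dim\mathbb S_{\beta,n}+\dim\Lambda_{\alpha,n}\dim\Lambda_{\beta,n}.$$

Call $\alpha$ *regular* if the operator $\Delta=\Pi_1-\Pi_2$ on $V^{\otimes3}$ has no eigenvalue $\pm1$ and satisfies $\ker\Delta^2=\ker\Delta$. Undeformed superspaces are regular, since for them $\Delta^3=\frac34\Delta$.

**Theorem C.** *Let $\alpha,\beta$ be any quantum superspaces of classical size and of total dimension at least 2. Consider the following statements.*

- *(i) $\alpha$ and $\beta$ are Yang–Baxter with $c_\alpha=c_\beta^{\pm1}$.*
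- *(ii) $M_{\alpha\beta}$ is Koszul and has classical dimension.*
- *(iii) $M_{\alpha\beta}$ has classical dimension in degree 3.*

*Then (i)⇒(ii)⇒(iii). All three are equivalent if both spaces are Yang–Baxter, or if at least one is regular.*

The new part of Theorem C is (i)⇒(ii) at roots of unity, with no assumption on the shape of the relations. The converse is an elementary degree 3 computation in the spirit of [Su, H1].

I do not treat positive characteristic. I also do not decide whether a closed Hecke symmetry with exceptional $q$ can violate (2).

### 1.4. Method

Let $q$ have order $e$. We encode the composition factors of all $V^{\otimes n}$ in one finite multiset of complex numbers (§3). Positivity of multiplicities and Galois symmetry strongly restrict this multiset (§4). A block of weight one adapted to the multiset then controls $V^{\otimes e}$ modulo projectives (§§5–6). The case $e=3$ needs a block of large weight (§7).

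Studying $V^{\otimes e}$ modulo projectives imitates the Frobenius functors of Ostrik, Etingof and Coulembier for symmetric tensor categories. The orders 4 and 6 also arise from positivity and rationality for *unitary* $R$-matrices, in work of Rowell–Wang, Bytsko and Lechner; see [L].

## 2. Facts about Hecke algebras

If $q=1$ or $q$ is not a root of unity, all $H_n$ are semisimple and (SC) is trivial. In §§2–7, $q$ is a primitive $e$-th root of unity with $e\ge2$, and all modules are finite-dimensional.

The generators of $H_n$ satisfy $(T_i-q)(T_i+1)=0$. Specht modules $S^\mu$ are labelled so that $S^{(n)}=\mathrm{triv}$, where $T_i=q$, and $S^{(1^n)}=\mathrm{sgn}$, where $T_i=-1$. In Grothendieck groups they induce and restrict by the Littlewood–Richardson rule. The algebra $H_n$ is symmetric, and it is semisimple for $n<e$.

Let $\mathrm{Sym}$ be the complex algebra of symmetric functions, with Schur functions $s_\mu$ and power sums $p_k$. For a projective $H_n$-module $P$ put
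$$[P]=\sum_\mu\dim\operatorname{Hom}(P,S^\mu)\,s_\mu.$$
We use the following known facts. For (F1)–(F3), see [M].

**(F1)** The classes of the indecomposable projectives are linearly independent. Their number equals the number of partitions of $n$ with no part divisible by $e$. Induction products correspond to products in $\mathrm{Sym}$, so $[H_n]=p_1^n$. Also $\dim\operatorname{Hom}(P,P')=\langle[P],[P']\rangle$.

**(F2)** Blocks are labelled by $e$-cores, or equivalently by the multisets of residues $q^{j-i}$ of the boxes $(i,j)$ of their partitions. A block of weight 0 is a matrix algebra.

The elements $L_1=1$, $L_{i+1}=q^{-1}T_iL_iT_i$ commute. On a module in a given block, each joint eigenvalue of $(L_1,\dots,L_n)$ is an ordering of the residue multiset. The generator $T_i$ commutes with $L_j$ for $j\ne i,i+1$, and with symmetric polynomials in $L_i,L_{i+1}$.

**(F3)** The block of weight 1 with core $\lambda$ contains partitions $\lambda[0],\dots,\lambda[e-1]$, where $\lambda[k]/\lambda$ is a rim $e$-hook of leg length $k$. Its indecomposable projectives have classes
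$$[P_k]=s_{\lambda[k-1]}+s_{\lambda[k]},\qquad 1\le k\le e-1.$$
The simple tops of $P_1$ and $P_{e-1}$ are $S^{\lambda[0]}$ and $S^{\lambda[e-1]}$.

**(F4)** (Du [D, Theorem 3.1]; also [N, Theorem 2.11].) Every indecomposable $H_n$-module $Y$ is a summand of $\operatorname{Ind}\operatorname{Res}Y$ for a parabolic subalgebra of the form $H_e^{\otimes k}$.

**(F5)** (Ram [R].) If $g_k=\sum_{\mu\vdash k}\operatorname{tr}(T_1\cdots T_{k-1}\mid S^\mu)s_\mu$, then
$$1+(q-1)\sum_{k\ge1}g_kt^k=\exp\sum_{k\ge1}(q^k-1)p_k\frac{t^k}{k}.$$

Let $\Gamma$ be the span of all classes $[P]$, a subalgebra of $\mathrm{Sym}$. The trace of a fixed element is additive on exact sequences, so it is a linear combination of the functions $\dim\operatorname{Hom}(P,-)$. Hence $g_k\in\Gamma$. Taking logarithms in (F5) and counting dimensions by (F1) gives the well-known equality
$$\Gamma=\mathbb C[p_k: e\nmid k].$$

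**Lemma 1.** *If $V^{\otimes e}$ is a direct sum of projective and one-dimensional $H_e$-modules, then $R$ satisfies (SC).*

*Proof.* By (F4), an indecomposable summand of $V^{\otimes n}$ is a summand of
$$\operatorname{Ind}\big((V^{\otimes e})^{\boxtimes k}\otimes V^{\otimes(n-ek)}\big)$$
for some $k$. The last factor is only a multiplicity space. Each indecomposable summand of $V^{\otimes e}$ is either one-dimensional or a summand of the regular module, which is induced from the trivial parabolic subalgebra. Transitivity of induction and the Krull–Schmidt theorem finish the proof. ∎

For $e=2$ we have $H_2=\mathbb C[T]/(T+1)^2$, so the hypothesis of Lemma 1 always holds. From now on $e\ge3$.

## 3. The alphabet of a Hecke symmetry

Put $h=h_{\mathbb S}$ and $\gamma_k=\operatorname{tr}(R_1\cdots R_{k-1}\mid V^{\otimes k})$.

**Lemma 2.** *We have $h(qt)/h(t)=1+(q-1)\sum_{k\geq1}\gamma_kt^k$, and this series is rational.*

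*Proof.* Define $\Phi$ on $\operatorname{End}V$ by the partial trace $\Phi(X)=\operatorname{tr}_2(R(1\otimes X))$. Then $\gamma_k=\operatorname{tr}\Phi^{k-1}(1)$, so $\sum\gamma_kt^k$ is rational.

Let $C_k=R_1\cdots R_{k-1}$, and let $\pi:V^{\otimes n}\to V\otimes\mathbb S_{n-1}$ be the projection. Thus $\pi R_j=q\pi$ for $j\ge2$. We have

- $C_kR_i=R_iC_k$ for $k<i$;
- $C_kR_i=R_{i+1}C_k$ for $k>i+1$;
- $(C_i+C_{i+1})R_i=q(C_i+C_{i+1})$.

Therefore $\pi\sum_{k=1}^nC_k$ kills each $\operatorname{im}(R_i-q)$. It induces a map $\delta_n:\mathbb S_n\to V\otimes\mathbb S_{n-1}$. Let $\mu_n:V\otimes \mathbb S_{n-1}\to\mathbb S_n$ be multiplication. The definitions give
$$\mu_n\delta_n=1+q+\dots+q^{n-1},\qquad \delta_n\mu_n=1+(1\otimes\mu_{n-1})(R\otimes1)(1\otimes\delta_{n-1}).$$

Let $\Theta_n\in\operatorname{End}V$ be the partial trace of $\delta_n\mu_n$ over $\mathbb S_{n-1}$. Then $\Theta_1=1$, and cyclicity of the partial trace gives
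$$\Theta_n=\dim\mathbb S_{n-1}\cdot1+\Phi(\Theta_{n-1}).$$
Iterating and taking traces, we get
$$(1+q+\dots+q^{n-1})\dim\mathbb S_n=\sum_{k=1}^n\gamma_k\dim\mathbb S_{n-k}.$$
This is the stated identity. ∎

An *alphabet* is a finite multiset $x$ in $\mathbb C^\times$. Write $m(a)$ for the multiplicity of $a$ in $x$, and put $N=|x|$.

For $y\ne0$, call $\{a:a^e=y\}$ a *coset*. List the values of $m$ on it in decreasing order, as $m_0(y)\ge\dots\ge m_{e-1}(y)$. Let $Y_k$ be the multiset containing each $y$ with multiplicity $m_k(y)$, and put $n_k=|Y_k|$. Then $Y_0\supseteq\dots\supseteq Y_{e-1}$ and $\sum n_k=N$. Call $x$ *tame* if
$$Y_1=Y_2=\dots=Y_{e-2}.$$

**Lemma 3.** *There is an alphabet $x$ such that, for all $n$ and all projective $H_n$-modules $P$,*
$$\dim\operatorname{Hom}(P,V^{\otimes n})=[P](x). \tag{3}$$
*It satisfies $p_k(x)\in\mathbb Q$ for $e\nmid k$. If $h$ has the form (2), then $x$ can be chosen tame.*

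*Proof.* By (F1) and Frobenius reciprocity, the left side of (3) defines an algebra homomorphism $\varphi:\Gamma\to\mathbb C$. Writing the trace as a combination of the functions $\dim\operatorname{Hom}(P,-)$ shows that $\varphi(g_k)=\gamma_k$. Compare (F5) with Lemma 2: for $e\nmid k$, the number $\varphi(p_k)/k$ is the coefficient of $t^k$ in $\log h$. In particular it is rational.

By Lemma 2, the series
$$f(t)=e\,h(t)\Big/\sum_{j=0}^{e-1}h(q^jt)$$
is rational. It satisfies $f(0)=1$ and $h/f\in\mathbb C[[t^e]]$. Write $f=\prod_a(1-at)^{-m(a)}$ with $m(a)\in\mathbb Z$.

Dividing $f$ by $1-yt^e$ adds 1 to $m$ on one coset and preserves these properties. So we may assume $m\ge0$. The resulting alphabet has $p_k(x)=\varphi(p_k)$ for $e\nmid k$, which proves (3).

If (2) holds, start with $f=h$ instead. A coset contains at most one positive and at most one negative real number. Hence $m$ is constant on it, apart from at most one larger value and at most one smaller value. So $x$ is tame. ∎

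Fix such an alphabet $x$, chosen tame if (2) holds.

## 4. Positivity and Galois symmetry

We use the bialternant formula in the following form. If $g=\prod_{a\in x}(t-a)$ and $\mu$ has at most $N$ parts, then in $\bigwedge^N(\mathbb C[t]/(g))$,
$$t^{\mu_1+N-1}\wedge\dots\wedge t^{\mu_N}=s_\mu(x)\;t^{N-1}\wedge\dots\wedge t^0. \tag{4}$$
By continuity, this remains true when $x$ has repeated elements.

**Proposition 4.** *If $a^e=b^e$ and $m(a)>m(b)$, then $\operatorname{Re}a\ge\operatorname{Re}b$.*

*Proof.* Let $x'$ be obtained from $x$ by exchanging the multiplicities of $a$ and $b$. We will show that $|p_1(x')|\le p_1(x)$.

*Step 1: dominated functionals.* Let $\mathcal D$ be the vector space of linear functionals $\theta$ on $\mathrm{Sym}$ with the following two properties:

- $\theta(p_{ek}F)=p_{ek}(x)\theta(F)$ for all $k$ and $F$;
- there is a constant $C$ with $|\theta([P])|\le C\,[P](x)$ for all projectives $P$ of all degrees.

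By (3), the evaluation $\mathrm{ev}_x$ lies in $\mathcal D$. The space $\mathcal D$ is stable under precomposition with multiplication by any class $[P']$ or any $p_{ek}$. These generate $\mathrm{Sym}$, so $\mathcal D$ is stable under all multiplications.

Let $\mathrm{pr}_\lambda$ be the projection onto the span of the $s_\mu$ with $e$-core $\lambda$. It commutes with multiplication by $p_{ek}$, by the Murnaghan–Nakayama rule. It sends $[P]$ to the class of a summand of $P$. Hence $\mathcal D$ is also stable under precomposition with $\mathrm{pr}_\lambda$.

*Step 2: a group action.* Put $z=t^e$. Let $f(z)=\prod_y(z-y)^N$, where $y$ runs over the distinct $e$-th powers of elements of $x$. Set
$$\mathcal O=\mathbb C[z]/(f),\qquad E=\mathbb C[t]/(f(t^e)).$$
Then $E$ is free over $\mathcal O$ with basis $1,t,\dots,t^{e-1}$. The complex Lie algebra $\mathfrak g=\operatorname{End}_{\mathcal O}E=\mathfrak{gl}_e(\mathcal O)$ acts on $\bigwedge_{\mathbb C}^NE$ by derivations.

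Define $\rho:\mathrm{Sym}\to\bigwedge^NE$ by sending $s_\mu$ to the wedge on the left of (4), or to 0 if $\mu$ has more than $N$ parts. Put
$$\mathcal D'=\{\theta\in(\textstyle\bigwedge^NE)^*:\theta\rho\in\mathcal D\}.$$
Let $\mathfrak s\subseteq\mathfrak g$ be the Lie subalgebra preserving $\mathcal D'$.

The map $\rho$ intertwines multiplication by $p_k$ with the action of $t^k\in\mathfrak g$. So $t^k\in\mathfrak s$ for all $k\geq 0$.

The diagonal matrix unit $E_{ii}$ multiplies $\rho(s_\mu)$ by the number of exponents in (4) congruent to $i$ modulo $e$. This number depends only on the core of $\mu$, and only finitely many cores have at most $N$ parts. So $E_{ii}\rho$ is a finite linear combination of maps $\rho\,\mathrm{pr}_\lambda$, and $E_{ii}\in\mathfrak s$.

It follows that $\mathfrak s$ contains each root component of $z^jt^k$, for $j\ge0$ and $0<k<e$. Since $z$ is a unit of $\mathcal O$, these components span all $\mathcal OE_{il}$ with $i\ne l$. Their commutators, together with the scalars $z^j$, span the diagonal matrices. Thus $\mathfrak s=\mathfrak g$.

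Every unit of a finite-dimensional complex algebra is an exponential. Hence $\mathcal D'$ is stable under $\operatorname{Aut}_{\mathcal O}E$.

*Step 3: the exchange.* Let $g,g'$ be the monic polynomials with root multisets $x,x'$. Both divide $f(t^e)$. By (4), the functional
$$\theta_x:\textstyle\bigwedge^NE\to\bigwedge^N(E/gE)\cong\mathbb C$$
satisfies $\theta_x\rho=\mathrm{ev}_x$. Define $\theta_{x'}$ in the same way.

By the Chinese remainder theorem, $E=\bigoplus_cE_c$ over the distinct roots $c$ of $f(t^e)$, where
$$E_c=\mathbb C[t]/(t-c)^N\cong\mathbb C[z]/(z-c^e)^N.$$
Moreover $gE=\bigoplus_c(z-c^e)^{m(c)}E_c$. Exchanging $E_a$ and $E_b$ is therefore an $\mathcal O$-automorphism carrying $g'E$ onto $gE$. It transforms $\theta_x$ into a nonzero multiple of $\theta_{x'}$. Hence $\mathrm{ev}_{x'}\in\mathcal D$.

Taking $P=H_n$ gives $|p_1(x')|^n\le Cp_1(x)^n$ for all $n$. So $|p_1(x')|\le p_1(x)$, and
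$$0\le\operatorname{Re}\big(p_1(x)-p_1(x')\big)=(m(a)-m(b))\operatorname{Re}(a-b).\qquad∎$$

**Proposition 5.** *If $e=5$ or $e\ge7$, then $x$ is tame.*

*Proof.* A *level set* is a set $\{a\in C:m(a)\ge j\}$, where $C$ is a coset and $j\in\mathbb Z$. A coset is the vertex set of a regular $e$-gon centred at 0. By Proposition 4, every level set consists of consecutive vertices.

Let $\sigma$ be a field automorphism of $\mathbb C$, and put $u(a)=m(a)-m(\sigma^{-1}a)$. By the rationality in Lemma 3, $\sum_au(a)a^k=0$ for $e\nmid k$. Therefore, for all $k\ge1$,
$$\sum_a\big(u(a)-u(qa)\big)a^k=(1-q^{-k})\sum_au(a)a^k=0.$$
By the Vandermonde determinant, $u$ is constant on cosets. Hence $\sigma$ maps level sets to level sets.

Suppose $x$ is not tame. Then some level set $A$ has size $k$ with $2\le k\le e-2$. By the assumption on $e$, there is an integer $l$ coprime to $e$ with $2\le l\le e-2$. Let $\zeta=\exp(2\pi i/e)$, and choose $\sigma$ with $\sigma(\zeta^l)=\zeta$. Both $A$ and $\sigma A$ consist of consecutive vertices, so
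$$1=|\sigma A\setminus\zeta\,\sigma A|=|A\setminus\zeta^lA|=\min(k,e-k,l,e-l)\ge2.$$
This is a contradiction. ∎

## 5. A core adapted to an alphabet

In this section $x$ is any alphabet. Display a partition $\mu$ on an abacus with beads at the positions $\mu_i+N-i$, $i\ge1$. For $0\le k<e$, *runner $k$* consists of the positions $ej+e-1-k$, where $j\in\mathbb Z$ is the *row*. Thus runners are numbered from right to left.

Let $\lambda=\lambda(x)$ be the $e$-core whose runner $k$ is occupied exactly in the rows $j<n_k$. If $\mu$ has core $\lambda$, then its runner $k$ is occupied in the rows $\mu^{(k)}_i+n_k-i$, for a partition $\mu^{(k)}$. Let $\varepsilon(\mu)$ be $-1$ raised to the sum of the leg lengths in a sequence of rim $e$-hooks leading from $\lambda$ to $\mu$.

The next lemma is a variant of Littlewood's core–quotient factorization.

**Lemma 6.** *We have $s_\lambda(x)\ne0$. For every $\mu$ with core $\lambda$,*
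$$s_\mu(x)=\varepsilon(\mu)\,s_\lambda(x)\prod_{k=0}^{e-1}s_{\mu^{(k)}}(Y_k).$$
*In particular, $s_{\lambda[k]}(x)=(-1)^ks_\lambda(x)\,p_1(Y_k)$.*

*Proof.* Let $Q=\mathbb C[t]/(g)$ and $z=t^e$. Let $Q_k$ be the $\mathbb C[z]$-submodule generated by $t^{e-1},\dots,t^{e-1-k}$, with $Q_{-1}=0$. We claim that $d_k(z)=\prod_{y\in Y_k}(z-y)$ kills $Q_k/Q_{k-1}$.

It suffices to check this on the generalized $y$-eigenspace of $z$, for each $y$. As a module over $\mathcal O_y=\mathbb C[[z-y]]$, that space is
$$\bigoplus_{i=0}^{e-1}\mathcal O_y/(z-y)^{m_i(y)}.$$
On the $i$-th summand, $t^{-1}$ acts as some $\tau_i\in\mathcal O_y$. The element $t^{e-1}\prod_{i<k}(t^{-1}-\tau_i)$ is congruent to $t^{e-1-k}$ modulo $Q_{k-1}$. Its components with $i<k$ vanish, so it is killed by $(z-y)^{m_k(y)}$. This proves the claim.

Since $\sum\deg d_k=N=\dim Q$, it follows that $Q_k/Q_{k-1}\cong\mathbb C[z]/(d_k)$, with generator $t^{e-1-k}$. So the elements $t^{e-1-k}z^j$ with $0\le j<n_k$ form a basis of $Q$. By (4), $s_\lambda(x)\ne0$.

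Suppose $\mu$ has at most $N$ parts, and group the factors in (4) by runners. Their matrix in this basis is block triangular. The $k$-th diagonal block has determinant $s_{\mu^{(k)}}(Y_k)$, by (4) applied to $Y_k$. Restoring the decreasing order of exponents contributes $\varepsilon(\mu)$, because the leg length of a rim hook is the number of beads jumped.

If $\mu$ has more than $N$ parts, then some $\mu^{(k)}$ has more than $n_k$ parts, and both sides vanish.

Finally, the last bead of runner $k$ in $\lambda$ has position $en_k-1-k$, which strictly decreases with $k$. Advancing this bead by one row therefore jumps exactly $k$ beads, and produces $\lambda[k]$. ∎

## 6. The case $e\ge4$

We need a Hecke algebra version of Nagao's theorem from modular representation theory. Let $H_e'\subseteq H_{s+e}$ be generated by $T_{s+1},\dots,T_{s+e-1}$.

**Lemma 7.** *Let $b\in H_s$ and $b'\in H_{s+e}$ be block idempotents with the same core, and let $\eta\in bH_s$. For every $H_{s+e}$-module $M$, the $H'_e$-module $K=(1-b')\eta M$ is projective.*

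*Proof.* For $0<k<e$, let $\sigma_k$ be the $k$-th elementary symmetric polynomial in $L_{s+1},\dots,L_{s+e}$. The space $K$ is stable under these $L_j$ and under $H'_e$. The $\sigma_k$ commute with all these operators.

We first show that the $\sigma_k$ have no common null vector in $(1-b')bM$. Otherwise their common kernel contains a joint eigenvector of $L_1,\dots,L_{s+e}$. Its last $e$ eigenvalues are powers of $q$ and are the roots of a polynomial $t^e-\text{const}$. So they are $1,q,\dots,q^{e-1}$ in some order. Its first $s$ eigenvalues form the residue multiset of $b$. Together these form the residue multiset of $b'$, which contradicts (F2) because $b'$ kills the vector.

Decompose $K$ into joint generalized eigenspaces of the $\sigma_k$. On each summand $K'$, some $\sigma_k$ is invertible. The relation $L_{i+1}=q^{-1}T_iL_iT_i$ gives
$$\sigma_k=\sum_dq^{-\ell(d)}\,T_d\,(L_{s+1}\cdots L_{s+k})\,T_{d^{-1}}.$$
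Here $d$ runs over the shortest coset representatives of $\mathfrak S_e/(\mathfrak S_k\times\mathfrak S_{e-k})$, and $T_d\in H'_e$. Indeed, the term for $d$ equals $\prod_{i\le k}L_{s+d(i)}$, by induction on $\ell(d)$.

So the identity of $K'$ is the relative trace of the $(H_k\otimes H_{e-k})$-linear map $\sigma_k^{-1}L_{s+1}\cdots L_{s+k}$. By Higman's criterion for Hecke algebras (see [D]), $K'$ is a summand of a module induced from $H_k\otimes H_{e-k}$. That algebra is semisimple, so $K'$ is projective. ∎

**Proposition 8.** *If $e\ge4$ and $x$ is tame, then $R$ satisfies (SC).*

*Proof.* Let $\lambda=\lambda(x)$, $r=|\lambda|$ and $M=V^{\otimes(r+e)}$. Let $b\in H_r$ and $b'\in H_{r+e}$ be the block idempotents with core $\lambda$. By (3) and Lemma 6, $bV^{\otimes r}\ne0$. As $H'_e$-modules,
$$bV^{\otimes r}\otimes V^{\otimes e}=bM=(1-b')bM\oplus bb'M. \tag{5}$$
The first summand is projective by Lemma 7.

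For $2\le k\le e-2$, Lemma 6 and tameness give
$$\dim\operatorname{Hom}(P_k,M)=\pm s_\lambda(x)\big(p_1(Y_{k-1})-p_1(Y_k)\big)=0.$$
Thus every composition factor of $b'M$ is $S^{\lambda[0]}$ or $S^{\lambda[e-1]}$. The skew shapes $\lambda[0]/\lambda$ and $\lambda[e-1]/\lambda$ are a row and a column. By the Littlewood–Richardson rule, every $H'_e$-composition factor of $bb'M$ is $\mathrm{triv}$ or $\mathrm{sgn}$.

Since $e\ge4$, the algebra $H_3$ is semisimple. Adjacent generators of $H'_e$ therefore act identically on $bb'M$. They are diagonalizable, so $bb'M$ is a sum of one-dimensional modules. By (5) and the Krull–Schmidt theorem, Lemma 1 applies. ∎

## 7. The case $e=3$

Here $\mathrm{triv}$ and $\mathrm{sgn}$ have nonsplit extensions. We must exclude these as summands of $V^{\otimes3}$.

### 7.1. Rouquier blocks

Suppose the core $\lambda$ of §5 satisfies
$$n_0-n_1\ge2w,\qquad n_1-n_2\ge2w. \tag{6}$$
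Consider partitions with core $\lambda$ and weight at most $w$. On runner $k$ they differ from $\lambda$ only in the rows $n_k-w,\dots,n_k+w-1$. These three ranges are disjoint, which has two consequences.

First, a one-row move on runner $k$ has leg length $k$. In particular, $\varepsilon(\mu)=(-1)^{|\mu^{(1)}|}$.

Second, $\kappa\subseteq\mu$ holds if and only if $\kappa^{(k)}\subseteq\mu^{(k)}$ for all $k$. To see this, compare the numbers of beads beyond each position.

The block of weight $w$ is a Rouquier block. Its decomposition numbers are known by work of Leclerc–Miyachi [LM] and Chuang–Tan, together with Ariki's theorem; see also [JLM]. In our notation they are as follows. Primes denote conjugate partitions, and the $c$'s are Littlewood–Richardson coefficients.

**(F6)** The indecomposable projectives in this block are $P(\nu,\pi)$, for pairs of partitions with $|\nu|+|\pi|=w$. The coefficient of $s_\mu$ in $[P(\nu,\pi)]$ is
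$$\sum_{\sigma,\rho}c^{\nu}_{\mu^{(0)},\sigma}\;c^{\mu^{(1)}}_{\sigma',\rho}\;c^{\pi}_{\rho,(\mu^{(2)})'}.$$

We need three consequences.

- **(a)** The class $[P(\nu,\pi)]$ contains the $s_\mu$ with $(\mu^{(0)},\mu^{(1)},\mu^{(2)})=(\nu,\emptyset,\pi')$.
- **(b)** The classes $[P(\nu,\emptyset)]$ and $[P(\emptyset,\pi)]$ have a common constituent only if $\pi=\nu'$. Indeed, such a constituent has $\mu^{(0)}=\mu^{(2)}=\emptyset$.
- **(c)** By Lemma 6 and the formula for a Schur function of a difference of alphabets,
$$[P(\nu,\emptyset)](x)=s_\lambda(x)\,s_\nu(Y_0\setminus Y_1),\qquad [P(\emptyset,\pi)](x)=(-1)^ws_\lambda(x)\,s_\pi(Y_1\setminus Y_2).$$

### 7.2. Excluding extensions

**Proposition 9.** *If $e=3$, then $R$ satisfies (SC).*

*Proof.* Let $\epsilon_+=(T_1+1)/(q+1)$ and $\epsilon_-=1-\epsilon_+$ in $H_3$. The indecomposable projectives $H_3\epsilon_+$ and $H_3\epsilon_-$ have classes $s_3+s_{21}$ and $s_{21}+s_{111}$. They have length 3 and simple top and socle, so they are uniserial. Thus $H_3$ is a Nakayama algebra, and every indecomposable module is a quotient of one of them.

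By Lemma 1, it suffices to exclude an indecomposable summand $X$ of $V^{\otimes3}$ of length 2. Suppose that $X$ exists. Then some element $\xi$ of $\epsilon_-H_3\epsilon_+$ or of $\epsilon_+H_3\epsilon_-$ acts nontrivially on $X$.

Put $Z_+=Y_0\setminus Y_1$ and $Z_-=Y_1\setminus Y_2$, for the alphabet $x$ of $R$. Both have at most $N$ elements. Fix $w>N^2$.

*Step 1: enlarging $V$.* The Hecke sum [G, MM] of symmetries on $V$ and $U$ is the Hecke symmetry on $V\oplus U$ that extends them by
$$v\otimes v'\mapsto v'\otimes v,\qquad v'\otimes v\mapsto q\,v\otimes v'+(q-1)v'\otimes v\qquad(v\in V,\ v'\in U).$$
Let $U$ be the Hecke sum of $2w$ lines with $R=q$ and $2w$ lines with $R=-1$. Grade $\widetilde V=V\oplus U$ by $\deg V=1$ and $\deg U=0$. Then
$$(\widetilde V^{\otimes n})_j\cong\operatorname{Ind}\big(V^{\otimes j}\boxtimes U^{\otimes(n-j)}\big).$$

The formula
$$\varphi_u([P])=\sum_ju^j\dim\operatorname{Hom}\big(P,(\widetilde V^{\otimes n})_j\big)$$
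defines an algebra homomorphism $\Gamma\to\mathbb C[u]$. The function $p_k$ is orthogonal to every product of two symmetric functions of positive degree. Hence, for $3\nmid k$,
$$\varphi_u(p_k)=u^kp_k(x)+2w\big(1+(-1)^{k-1}\big).$$
So $\varphi_u$ is evaluation at the alphabet $x_u$ consisting of $ux$ and $2w$ copies of each of $1,-q,-q^2$.

For all but finitely many $u\in\mathbb C$, the two parts of $x_u$ lie in different cosets. The core $\lambda=\lambda(x_u)$ is then independent of $u$ and satisfies (6). By (c), we obtain the polynomial identities
$$\begin{aligned}\varphi_u([P(\nu,\emptyset)])&=\varphi_u(s_\lambda)\,s_\nu(u^3Z_+,1,\dots,1),\\ \varphi_u([P(\emptyset,\pi)])&=(-1)^w\varphi_u(s_\lambda)\,s_\pi(u^3Z_-,-1,\dots,-1).\end{aligned} \tag{7}$$

By Lemma 6, $\varphi_u(s_\lambda)$ is a nonzero polynomial. Let $d$ be its degree, let $r=|\lambda|$, and put
$$M_j=(\widetilde V^{\otimes(r+3j)})_{d+3j},\qquad 0\le j\le w.$$
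The coefficients of $u^{d+3w}$ in (7) are multiples of $s_\nu(Z_+)$ and $s_\pi(Z_-)$. Writing $\ell$ for the number of parts, we conclude that
$$\begin{aligned}\operatorname{Hom}(P(\nu,\emptyset),M_w)\ne0&\ \Rightarrow\ \ell(\nu)\le N,\\ \operatorname{Hom}(P(\emptyset,\pi),M_w)\ne0&\ \Rightarrow\ \ell(\pi)\le N.\end{aligned} \tag{8}$$

*Step 2: an element acting nontrivially.* Let $b_j\in H_{r+3j}$ be the block idempotent with core $\lambda$. A superscript $(j)$ denotes the copy of an element of $H_3$ on the positions $r+3j-2,\ r+3j-1,\ r+3j$. Put
$$\eta_j=b_0b_1\cdots b_j\,\xi^{(1)}\cdots\xi^{(j)}.$$
The factors commute. We claim that $\eta_jM_j\ne0$ for all $j\le w$. For $j=0$ this follows from the choice of $d$.

Assume the claim for $j$. As a module over the last copy of $H_3$, the space $\eta_jM_{j+1}$ has the summand $\eta_jM_j\otimes V^{\otimes3}$. Hence it has the summand $X$. By Lemma 7, $(1-b_{j+1})\eta_jM_{j+1}$ is projective. So $X$ is a summand of the complement $b_{j+1}\eta_jM_{j+1}$, and $\xi^{(j+1)}$ acts nontrivially there. This proves the claim.

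*Step 3: the contradiction.* Let $H=H_{r+3w}$, and define idempotents
$$\iota_\pm=b_0\cdots b_w\,\epsilon_\pm^{(1)}\cdots\epsilon_\pm^{(w)}.$$
The class $[H\iota_+]$ is obtained from a multiple of $s_\lambda$ by applying $F\mapsto\mathrm{pr}_\lambda((s_3+s_{21})F)$ a total of $w$ times.

By §7.1, each application advances one bead by one row. A move on runner 2 adds a column of three boxes. It has coefficient $\langle s_{111},s_3+s_{21}\rangle=0$. So all constituents of $[H\iota_+]$ have $\mu^{(2)}=\emptyset$. By (a), every indecomposable summand of $H\iota_+$ has the form $P(\nu,\emptyset)$.

In the same way, moves on runner 0 do not occur for $H\iota_-$. Its indecomposable summands therefore have the form $P(\emptyset,\pi)$.

The element $\eta_w$ lies in $\iota_-H\iota_+$ or in $\iota_+H\iota_-$. Decompose $\iota_\pm$ into primitive orthogonal idempotents. By Step 2, there are components $f_\pm$ of $\iota_\pm$ such that $f_-\eta_wf_+$ or $f_+\eta_wf_-$ acts nontrivially on $M_w$. Write $Hf_+\cong P(\nu,\emptyset)$ and $Hf_-\cong P(\emptyset,\pi)$.

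There is a nonzero map between these two projectives, so $\pi=\nu'$ by (F1) and (b). Also $f_\pm M_w\ne0$. By (8), $\nu$ has at most $N$ rows and at most $N$ columns. This contradicts $|\nu|=w>N^2$. ∎

## 8. Proof of Theorem A

The semisimple case and the case $e=2$ were treated in §2. The case $e=3$ is Proposition 9. The cases $e=5$ and $e\ge7$ follow from Propositions 5 and 8. This proves part 1.

In part 2, sufficiency follows from Lemma 3 and Proposition 8. Necessity is part of Theorem S.

For part 3 we use the Gaussian solutions of Jones and Goldschmidt–Jones. Let $d\in\{2,3\}$, and let $\omega$ be a primitive $d$-th root of unity. Take the shift and clock matrices $X,Z$ on $V=\mathbb C^d$, so that $X^d=Z^d=1$ and $ZX=\omega XZ$. Put
$$G=X\otimes Z,\qquad \Pi=\frac1d\sum_{j=0}^{d-1}G^j.$$
Then $\Pi$ is a projector of rank $d$. From $G_1G_2=\omega G_2G_1$ we get
$$\Pi_1\Pi_2\Pi_1=\Pi_1/d,\qquad \Pi_2\Pi_1\Pi_2=\Pi_2/d.$$
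By (1), $R=q-(1+q)\Pi$ is a Hecke symmetry whenever $(1+q)^2=dq$. The solutions $q$ are the primitive fourth roots of unity for $d=2$, and the primitive sixth roots for $d=3$.

No nonzero quotient of $V^{\otimes3}$ has $\Pi_1=\Pi_2=1$. Hence $h_\Lambda=1+dt+dt^2$. The series $1/h_\Lambda(-t)$ contains the term $-4t^4$ for $d=2$, and $-27t^6$ for $d=3$. So $\Lambda$ is not Koszul, and (SC) fails by Theorem S. ∎

## 9. Proofs of Theorems B and C

We first remove the signs from the relations of $M_{\alpha\beta}$. Multiply each monomial $t_{A_1}^{K_1}\cdots t_{A_n}^{K_n}$ of the free algebra by
$$(-1)^{\sum_{i<j}(\tilde A_i+\tilde K_i)\tilde A_j}.$$
The subspaces $I$ and $J$ are graded. So, for each $i$, this linear map carries the space of relations in positions $i,i+1$ onto the corresponding space without signs.

The Hilbert series depends only on these configurations of subspaces. So does Koszulness, by Backelin's distributivity criterion [PP, Chapter 2, Theorem 4.1]. We may therefore drop the signs. Then
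$$(M_{\alpha\beta})_n^*=\{f:W^{\otimes n}\to V^{\otimes n}\mid f\Pi_i^\beta=\Pi_i^\alpha f\text{ for all }i\}. \tag{9}$$

**Proof of Theorem B.** A space of classical size satisfies (2). By Theorem A, the Hecke symmetries of $\alpha$ and $\beta$ satisfy (SC), for either choice $c^{\pm1}$ of their constants.

If $c_\alpha=c_\beta^{\pm1}$, choose both symmetries with parameter $c_\alpha$. By (9), the algebra is their quantum hom-space algebra. Theorem S gives part 1.

Otherwise the two values of $\tau$ in (1) differ. The image of any $f$ in (9) satisfies both relations, so all the $\Pi_i$ coincide on it. Hence the space (9) equals
$$\operatorname{Hom}\Big(\mathbb S_{\beta,n},\bigcap_i\ker\Pi^\alpha_i\Big)\oplus\operatorname{Hom}\Big(\Lambda_{\beta,n},\bigcap_i\operatorname{im}\Pi_i^\alpha\Big).$$
The two intersections are dual to the degree $n$ components of the quadratic duals $\Lambda_\alpha^!$ and $\mathbb S_\alpha^!$. By Theorem S, they have dimensions $\dim\mathbb S_{\alpha,n}$ and $\dim\Lambda_{\alpha,n}$. This gives part 2. ∎

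**Proof of Theorem C.** For a space of classical size and dimension $(m|n)$,
$$h_{\mathbb S}=\exp\sum_k\big(m+(-1)^{k-1}n\big)\frac{t^k}k.$$
The $\star$-product of the series for $(m|n)$ and $(m'|n')$ is the series for $(mm'+nn'\,|\,mn'+nm')$. So Theorem B(1) gives (i)⇒(ii). The implication (ii)⇒(iii) is trivial.

For the converse, put $d=\dim V$, $a=\dim\mathbb S_{\alpha,3}$, $b=\dim\Lambda_{\alpha,3}$, and
$$l=(d^3-a-b)/2=(d^3-d)/3>0.$$
Define $a',b',l'$ for $\beta$ in the same way. By the Cauchy formula, the classical dimension in degree 3 is $aa'+bb'+ll'$. If both spaces are Yang–Baxter, Theorem B(2) therefore gives (iii)⇒(i).

Now suppose that $\alpha$ is regular. The argument below is the same for Hom in either direction, so it also covers regular $\beta$.

View $K=V^{\otimes3}$ and $K'=W^{\otimes3}$ as modules over the algebra freely generated by two idempotents $\Pi_1,\Pi_2$. This is the group algebra of the infinite dihedral group, and $\Delta^2$ is central in it. For each $\gamma\ne0,1$ there is exactly one simple module $U_\gamma$ with $\Delta^2=\gamma$, and it has dimension 2.

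Write $K=K_0\oplus K_1$, with $\Delta^2$ nilpotent on $K_0$ and invertible on $K_1$. Write $K'=K_0'\oplus K_1'$ likewise.

The largest quotients of $K'$ on which $\Pi_1=\Pi_2=0$ and $\Pi_1=\Pi_2=1$ have dimensions $a'$ and $b'$. The largest such submodules have the same dimensions. Indeed, the dimension of the intersection of two subspaces is determined by their dimensions and that of their sum, and here all these are classical.

By regularity, $K_0$ is a direct sum of $a$ and $b$ copies of these two one-dimensional modules. Also, $K_1$ has exactly $l$ composition factors, each of the form $U_\gamma$. Therefore
$$\dim\operatorname{Hom}(K',K)=aa'+bb'+\dim\operatorname{Hom}(K_1',K_1).$$
Since $\dim K_0'\ge a'+b'$, we have $\dim K_1'\le2l'$. Thus
$$\dim\operatorname{Hom}(K'_1,K_1)\le\sum_\gamma[K_1':U_\gamma]\,[K_1:U_\gamma]\le ll'.$$

Under (iii), both inequalities are equalities. The second forces $\dim K_1'=2l'$, and forces a single value $\gamma\ne0,1$ to occur. The first then forces $K_1$ and $K_1'$ to be semisimple. Moreover $\dim K_0'=a'+b'$, so $\Delta=0$ on $K_0'$.

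Hence $\Delta^3=\gamma\Delta$ on both $K$ and $K'$. This is relation (1) with the common value $\tau=1-\gamma\ne0$. Solving $c/(1+c)^2=\tau$ gives (i). ∎
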